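\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\uw}{\underline{w}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Asymptotic values of nonlinear voting games and convex games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The asymptotic value of a game with a continuum of players is the common
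  limit of the Shapley values of its finite approximations.
  Neyman showed that it exists for weighted majority games,
  where one linear inequality decides who wins.
  We remove the linearity.
  Every smooth increasing voting rule based on finitely many measures has an
  asymptotic value if the measures are not all purely atomic.
  So does every monotone continuous convex game and, in the non-atomic case,
  the voting game obtained from it at all but countably many quotas.
  The main tool is a renewal theorem for finite games
  that are only approximately additive.

  \medskip\noindent\textit{JEL codes:} C71, D72.
\end{abstract}

\section{Introduction}\label{sec:intro}

\citet{Kannai1966} extends the value of \citet{Shapley1953}
to a continuum of players by a limit.
One groups the players into finitely many cells,
computes the Shapley value of the resulting game, and refines the cells.
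If the limit does not depend on how they are refined,
it is the \emph{asymptotic value}.
Its existence is most delicate for voting games,
in which the entire payoff goes to a single pivotal cell.
Even the case of simple majority was left open by \citet{AS1974}.
It was settled by \citet{Neyman1981},
and \citet{Neyman1988} extends the answer to all weighted majority games.

The three rules in Table~\ref{tab:rules} show what these theorems leave open.
Let $\mu_1$ and $\mu_2$ be non-atomic probability measures on $[0,1)$,
say the distributions of population and of tax payments.
Let $\lambda$ be Lebesgue measure, and
let $\theta x=x+\frac12 \pmod 1$ be the partner of player $x$.
The first rule is a weighted majority game.
The second treats population and taxes as complements.
The third counts only those players whose partners also join.
To our knowledge, no earlier existence theorem covers either of the last two.

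\begin{table}[h]
  \centering
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{lll}\toprule
    Rule     & $S$ wins if                       & Existence \\ \midrule
    Weighted & $\mu_1(S)+\mu_2(S)\ge 1$          & \citet{Neyman1981} \\
    Product  & $\mu_1(S)\mu_2(S)\ge 1/4$         & Example~\ref{ex:vector} \\
    Partners & $\lambda(S\cap\theta S)\ge 1/4$   & Example~\ref{ex:pairs} \\
    \bottomrule
  \end{tabular}
  \caption{Three voting rules.}\label{tab:rules}
\end{table}

It is tempting to replace the product rule by its tangent, the weighted rule.
The difficulty is that the cells may have very different sizes.
The error of the linear approximation is governed by the largest cells,
and it can be far greater than the weight of a typical cell.
The two rules may then have different pivots in almost every ordering.
What must be compared is the distribution of the pivot,
at all scales of cell size at once.

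This paper solves the existence problem for smooth nonlinear rules
and for convex games.
We first show that every monotone continuous convex game
has an asymptotic value, which lies in its core (Theorem~\ref{thm:convex}).
No functional form is assumed.
The reason for existence is that, in a convex game,
splitting a cell always lowers the expected worth of a random coalition.

The main step toward voting games concerns finitely many players
(Theorem~\ref{thm:renewal}).
Suppose that each player's marginal contributions lie between two small weights
and that the two weight vectors are close in total.
Then the distribution of the pivot is close to the weights,
however many scales they occupy.
The additive case is the renewal theorem of \citet{Neyman1982}.

We obtain two existence results from this step.
Theorem~\ref{thm:vote} covers non-atomic rules built from convex and concave
games, including all three rules in Table~\ref{tab:rules}.
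Theorem~\ref{thm:atoms} covers smooth rules built from measures
that may also have countably many atoms.
Both give a formula for the value.
Section~\ref{sec:disc} shows that the assumptions of continuity and
regularity cannot be dropped, states what remains open,
and reviews the literature.

The proofs are collected in the Appendix.

\section{Model}\label{sec:model}

\subsection{Primitives}

Let $N$ be a finite set.
For $x\in\R^N$ and $A\subseteq N$, write $x(A)=\sum_{i\in A}x_i$.
A \emph{finite game} is a function $u\colon 2^N\to\R$ with $u(\emptyset)=0$.
Let $\Delta_iu(A)=u(A\cup\{i\})-u(A\setminus\{i\})$.
The \emph{Shapley value} $\psi u\in\R^N$ gives each player her expected
marginal contribution to her predecessors in a uniformly random ordering.

Let $(I,\cC)$ be a measurable space isomorphic to $[0,1]$ with its Borel sets.
A \emph{game} is a function $v\colon\cC\to\R$ with $v(\emptyset)=0$.
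It is
\begin{itemize}
  \item \emph{monotone} if $S\subseteq S'$ implies $v(S)\le v(S')$;
  \item \emph{convex} if $v(S\cup S')+v(S\cap S')\ge v(S)+v(S')$
    for all $S$ and $S'$, and \emph{concave} if $-v$ is convex;
  \item \emph{continuous} if $v(S_n)\to v(S)$
    whenever $S_n\uparrow S$ or $S_n\downarrow S$;
  \item \emph{non-atomic} if $v(S\cup\{x\})=v(S)$ for all $S\in\cC$ and $x\in I$.
\end{itemize}
The first two items apply to finite games as well.
Let $\cV$ be the set of monotone continuous games that are convex or concave.
It contains every finite nonnegative measure.

For a monotone game $v$ and a \emph{quota} $q$ strictly between zero and the
worth of all players, let $[v\ge q]$ be the game
that equals one if $v(S)\ge q$ and zero otherwise.
Define $[v>q]$ likewise.
We call both \emph{voting games}.
In an ordering of the players of a finite voting game,
exactly one player turns a losing coalition into a winning one.
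She is the \emph{pivot}, and the Shapley value is the distribution of the pivot.

An \emph{$S$-partition} is a finite measurable partition $\pi$ of $I$
such that $S$ is a union of cells.
Let $v_\pi$ be the finite game whose players are the cells,
and let $\psi v_\pi(S)$ be the sum of the Shapley values of the cells in $S$.
We identify a set of cells with its union.
A sequence $(\pi_n)$ of $S$-partitions is \emph{$S$-admissible}
if each refines its predecessor and their cells together generate $\cC$.

\begin{definition}
  A function $\varphi v\colon\cC\to\R$ is the \emph{asymptotic value of $v$}
  if $\psi v_{\pi_n}(S)\to\varphi v(S)$
  for each $S\in\cC$ and each $S$-admissible sequence $(\pi_n)$.
\end{definition}

\subsection{Diagonal}

Let $v\in\cV$ and let $\pi$ be an $S$-partition.
Form a random coalition by drawing the cells independently,
those in $S$ with probability $s$ and the others with probability $t$.
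Let $\bar v^S_\pi(s,t)$ be its expected worth.
Taking the infimum and the supremum over all $S$-partitions, define
\[
  \bar v^S(s,t)=
  \begin{cases}
    \inf_\pi \bar v^S_\pi(s,t) & \text{if $v$ is convex,}\\
    \sup_\pi \bar v^S_\pi(s,t) & \text{if $v$ is concave.}
  \end{cases}
\]
The \emph{diagonal of $v$} is the function $\bar v(t)=\bar v^I(t,t)$ on $[0,1]$.
A point $t\in(0,1)$ is \emph{smooth for $v$} if $\bar v$ is differentiable at $t$.

\begin{proposition}\label{prop:diag}
  Let $v\in\cV$.
  \begin{enumerate}
    \item The diagonal is continuous and nondecreasing,
      with $\bar v(0)=0$ and $\bar v(1)=v(I)$.
      It is convex if $v$ is convex and concave if $v$ is concave.
    \item If $t$ is smooth for $v$, then for each $S\in\cC$ the derivative
      $v'(t,S)=\frac{\partial}{\partial s}\bar v^S(s,t)\big|_{s=t}$ exists.
  \end{enumerate}
\end{proposition}

In particular, all but countably many points are smooth,
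and $v'(t,I)=\bar v'(t)$.
The number $v'(t,S)$ is the marginal contribution of $S$
to a finely drawn sample of size $t$.
For a measure $\mu$, we have $\bar\mu(t)=t\mu(I)$ and $\mu'(t,S)=\mu(S)$.

\section{Existence}\label{sec:exist}

\subsection{Convex games}

The first result allows atoms.

\begin{theorem}\label{thm:convex}
  Every $v\in\cV$ has an asymptotic value, given by
  \[
    \varphi v(S)=\int_0^1 v'(t,S)\,dt.
  \]
  It is a countably additive measure of total mass $v(I)$.
  If $v$ is convex, then $\varphi v(S)\ge v(S)$ for each $S\in\cC$.
\end{theorem}

The last statement carries over to a continuum the theorem of
\citet{Shapley1971} that the value of a convex game belongs to the core.
The integral has the form of the diagonal formula of \citet{AS1974}.
Here, however, differentiability is a conclusion,
and $v$ need not be close to any function of finitely many measures
(Example~\ref{ex:pairs}).

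\subsection{Finite voting games}

The next theorem is the main technical result.

\begin{theorem}\label{thm:renewal}
  For each $\varepsilon>0$, there exists $\delta>0$ with the following property.
  Let $u$ be a finite game on $N$, let $0<q<u(N)$,
  and let $\uw,w\in\R^N_+$ satisfy
  \begin{enumerate}
    \item $\uw_i\le\Delta_iu(A)\le w_i$ for each $i\in N$ and $A\subseteq N$;
    \item $\uw(N)\ge(1-\delta)w(N)$;
    \item $\max_i w_i\le\delta\min\{q,u(N)-q\}$.
  \end{enumerate}
  Then the Shapley value $p$ of $[u\ge q]$, and that of $[u>q]$, satisfies
  \[
    \sum_{i\in N}\Bigl|p_i-\frac{w_i}{w(N)}\Bigr|\le\varepsilon.
  \]
\end{theorem}

The number $\delta$ depends neither on the number of players
nor on the ratios of their weights.
Condition (ii) is an aggregate one:
it allows $\uw_i=0$ for a set of players of small total weight.

The proof gives the players independent Gaussian arrival times
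and studies the time at which the quota is reached.
The derivative of its expectation with respect to a delay of a group
is the probability that the pivot belongs to the group.
A delay that is short relative to the size of the group
hardly changes the distribution of the arrival times.
If the delay is also long relative to the weights in the group,
a law of large numbers gives its effect.
Both requirements can be met for weights between $h^{3/2}$ and $h$.
This compares the power per unit of weight of such a group
with that of all players of weight at most $h$.
The errors in these comparisons are summable over the scales $h$.

\subsection{Non-atomic voting games}

Let $v_1,\dots,v_m\in\cV$ be non-atomic,
let $g\colon\R^m\to\R$ be continuous and nondecreasing with $g(0)=0$, and let
\[
  v(S)=g(v_1(S),\dots,v_m(S)).
\]
A quota $q$ is \emph{regular} if there exists $t\in(0,1)$,
smooth for every $v_k$, such that
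$g$ equals $q$ at $z=(\bar v_1(t),\dots,\bar v_m(t))$,
$g$ is continuously differentiable near $z$, and
$\sum_k\partial_kg(z)\bar v_k'(t)>0$.
Such a $t$ is unique by monotonicity.

\begin{theorem}\label{thm:vote}
  If $q$ is regular, then $[v\ge q]$ and $[v>q]$ have the asymptotic value
  \[
    S\mapsto
    \frac{\sum_k\partial_kg(z)\,v_k'(t,S)}{\sum_k\partial_kg(z)\,v_k'(t,I)}.
  \]
\end{theorem}

Thus power is proportional to marginal contribution
at the sample size that just reaches the quota.

\begin{example}\label{ex:vector}
  Let $v_k=\mu_k$ be non-atomic probability measures.
  Suppose that $g(t,\dots,t)=q$ for some $t\in(0,1)$,
  and that $g$ is continuously differentiable near this point
  with nonzero gradient $c$ there.
  The asymptotic value of $[v\ge q]$ is $\sum_kc_k\mu_k/\sum_kc_k$.
  For the product rule of Table~\ref{tab:rules},
  take $g(x)=\max\{x_1,0\}\max\{x_2,0\}$.
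  The value is $(\mu_1+\mu_2)/2$.
\end{example}

\begin{example}\label{ex:pairs}
  The game $v(S)=\lambda(S\cap\theta S)$ is convex, continuous, and non-atomic.
  Using partitions that separate $[0,\frac12)$ from $[\frac12,1)$ gives
  $\bar v(t)=t^2$ and $v'(t,S)=2t\lambda(S)$.
  Hence $v$ and all its voting games have the asymptotic value $\lambda$.

  Yet $v$ is at uniform distance at least $1/4$ from every function
  of a non-atomic vector measure $\mu$ with finitely many components.
  Indeed, Lyapunov's theorem gives $A\subseteq J=[0,\frac12)$
  such that $A$ has half of the $\lambda$- and $\mu$-measure of $J$,
  and $\theta A$ has half of the $\mu$-measure of $\theta J$.
  The coalitions $A\cup\theta A$ and $A\cup\theta(J\setminus A)$
  have the same $\mu$-measure, and their worths are $1/2$ and $0$.
\end{example}

Integrating over quotas yields the following.

\begin{corollary}\label{cor:bv}
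  Let $v\in\cV$ be non-atomic.
  Let $Q$ be the countable set consisting of $0$, $v(I)$, and
  the numbers $\bar v(t)$ such that $t\in(0,1)$ is not smooth for $v$.
  If $f\colon[0,v(I)]\to\R$ has bounded variation, satisfies $f(0)=0$,
  and is continuous at each point of $Q$,
  then $f\circ v$ has an asymptotic value.
\end{corollary}

When $v$ is a probability measure, $Q=\{0,1\}$,
and this is the theorem of \citet{Neyman1981}.

\subsection{Major players}

Let $\mu=(\mu_1,\dots,\mu_m)$ be a vector of finite nonnegative measures.
Let $x_1,x_2,\dots$ be its finitely or countably many atoms,
and let $\nu$ be its non-atomic part.
Let $g\colon\R^m\to\R$ be continuously differentiable, with $g(0)=0$ and
strictly positive partial derivatives on the box between $0$ and $\mu(I)$.
Fix $q\in(0,g(\mu(I)))$.
For independent uniform times $\tau_1,\tau_2,\ldots\in[0,1]$, define
\[
  X_t=t\nu(I)+\sum_{j:\,\tau_j\le t}\mu(\{x_j\}),\qquad
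  T=\min\{t: g(X_t)\ge q\}.
\]
Let $E_0$ be the event that $T\ne\tau_j$ for every $j$.

\begin{theorem}\label{thm:atoms}
  If $\nu(I)\ne0$, then $[g\circ\mu\ge q]$ and $[g\circ\mu>q]$
  have the asymptotic value
  \[
    S\mapsto\sum_{j:\,x_j\in S}\P(T=\tau_j)
    +\E\Bigl[\one_{E_0}\,
      \frac{\nabla g(X_T)\cdot\nu(S)}{\nabla g(X_T)\cdot\nu(I)}\Bigr].
  \]
\end{theorem}

A major player receives the probability that her arrival crosses the quota.
Otherwise the quota is reached continuously,
and the minor players share according to the gradient at the crossing point.
That point is now random, since it depends on which major players have arrived.

\section{Discussion}\label{sec:disc}

\subsection{Continuity}

Continuity cannot be dropped from Theorem~\ref{thm:convex}.
The unanimity game, in which $I$ has worth one and all other coalitions
have worth zero, is monotone and convex.
For this game, $\psi v_\pi(S)$ is the fraction of the cells that lie in $S$.
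If $S$ and $I\setminus S$ are infinite,
this fraction can be made to oscillate along an admissible sequence.

\subsection{Irregular quotas}

The exceptional quotas in Theorem~\ref{thm:vote} and Corollary~\ref{cor:bv}
do occur.

\begin{proposition}\label{prop:kink}
  Let $\{I_1,I_2\}$ be a partition of $I$,
  let $\mu_k$ be a non-atomic probability measure carried by $I_k$,
  and let $v=\min\{\mu_1,\frac13\}+\mu_2$.
  Then $v$ is a non-atomic concave member of $\cV$,
  and $[v\ge\frac23]$ has no asymptotic value.
\end{proposition}

At the kink, a single small cell determines
on which side of the kink the quota is reached.
Some kinks may be harmless, and we do not characterize those.
We also leave open the case $\nu=0$ of Theorem~\ref{thm:atoms}.

\subsection{Related literature}

The closest results are those of \citet{Neyman1981,Neyman1982,Neyman1988}.
Theorem~\ref{thm:renewal} with $\uw=w$ is his renewal theorem
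for sampling without replacement.
Our proof does not invoke that theorem.
The passage from voting games to functions of bounded variation
in Corollary~\ref{cor:bv} follows \citet{Neyman1981}.
For $m=1$, Theorem~\ref{thm:atoms} is the part of \citet{Neyman1988}
in which the measure has a non-atomic component.
His theorem also covers purely atomic measures, and ours does not.
The description of major players by random arrival times
goes back to \citet{MS1978}.

\citet{NS2004} prove existence for a class of nonsmooth vector measure games
that includes two-house weighted majority games.
They assume infinitely many atoms of sufficient variety,
and they point out that two-house games can fail to have an asymptotic value.
Theorem~\ref{thm:atoms} assumes smoothness instead
and puts no condition on the atoms.
Theorem~\ref{thm:vote} also covers games
that are not functions of a vector measure.
\citet{Hart1977} shows that a non-atomic market game can have an asymptotic
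value only if its core is centrally symmetric.
\citet{Mertens1988} and \citet{Neyman2001} construct values on large spaces of
nondifferentiable games, but these constructions do not assert
that the finite approximations converge.
See \citet{Neyman2002} for a survey.

Convex games with infinitely many players are studied by
\citet{Rosenmuller1971}, \citet{Schmeidler1972}, \citet{Delbaen1974},
and \citet{EHMS1997};
\citet{Lovasz2023} treats their concave counterparts.
We have not found Theorem~\ref{thm:convex} in the literature.
Its proof is elementary and uses ideas familiar from submodular optimization:
the monotonicity of the partial derivatives of the multilinear extension
\citep{CCPV2011} and a sampling inequality of the kind used by \citet{FMV2011}.

\appendix

\section{Preliminaries}

\subsection{Finite games}

Let $u$ be a finite game on $N$.
For $x\in[0,1]^N$, let $R_x$ contain each $i$ independently
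with probability $x_i$, and let $\hat u(x)=\E u(R_x)$.
By \citet{Owen1972},
\begin{equation}\label{eq:owen}
  \partial_i\hat u(x)=\E\Delta_iu(R_x),\qquad
  \psi_iu=\int_0^1\partial_i\hat u(t,\dots,t)\,dt.
\end{equation}
If $u$ is concave, then $\Delta_iu(A)$ is nonincreasing in $A$,
so $\partial_i\hat u$ is nonincreasing in $x$.
If $u$ is convex, both are nondecreasing.

We use two standard inequalities \citep[Chapters 2 and 3]{BLM2013}.
The Efron--Stein inequality gives
\begin{equation}\label{eq:es}
  \operatorname{Var}u(R_x)\le\sum_i\E\bigl[(\Delta_iu(R_x))^2\bigr].
\end{equation}
Bernstein's inequality gives,
for a sum $Z$ of independent variables with values in $[0,h]$ and for $b>0$,
\begin{equation}\label{eq:bern}
  \P(|Z-\E Z|>b)\le2\exp\Bigl(-\frac{b^2}{2h(\E Z+b/3)}\Bigr).
\end{equation}

\subsection{Convex and concave games}

The \emph{dual} of $v$ is $v^\#(S)=v(I)-v(I\setminus S)$.
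Duality exchanges the convex and the concave members of $\cV$.
It preserves Shapley values and non-atomicity,
and $\widehat{v_\pi}(x)=v(I)-\widehat{v^\#_\pi}(\one-x)$.
It therefore suffices to prove the lemmas of this subsection for concave $v$.

Fix $v\in\cV$, $S\in\cC$, and an $S$-admissible sequence $(\pi_n)$.
Let $\norm{A}=v(A)$ if $v$ is concave, and let $\norm{A}=v^\#(A)$ otherwise.
Then $\norm{\cdot}$ is monotone and subadditive,
$A_n\downarrow\emptyset$ implies $\norm{A_n}\to0$, and
\begin{equation}\label{eq:norm}
  |v(A)-v(B)|\le\norm{A\mathbin\triangle B}.
\end{equation}

\begin{lemma}\label{lem:cells}
  \hfill
  \begin{enumerate}
    \item For each $A\in\cC$, there are unions $A_n$ of cells of $\pi_n$
      with $\norm{A\mathbin\triangle A_n}\to0$.
    \item If $v$ is non-atomic, then $\max_{a\in\pi_n}\norm{a}\to0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) The sets with this property form an algebra that contains all cells
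  and is closed under monotone limits.

  (ii) Otherwise, K\"onig's lemma gives decreasing cells $a_n\in\pi_n$
  with $\inf_n\norm{a_n}>0$.
  The cells separate points, so $a=\bigcap_na_n$ has at most one point.
  Then $\norm{a_n}\le\norm{a}+\norm{a_n\setminus a}\to0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:limit}
  The functions $\bar v^S_{\pi_n}$ converge pointwise to $\bar v^S$.
  In particular, $\bar v^S(t,t)=\bar v(t)$.
\end{lemma}

\begin{proof}
  Split a cell drawn with probability $r$ into two cells $a$ and $b$.
  Given the union $R$ of the other cells drawn, the expected worth increases by
  \[
    r(1-r)\bigl[v(R\cup a)+v(R\cup b)-v(R\cup a\cup b)-v(R)\bigr]\ge0.
  \]
  Thus $\bar v^S_\pi$ increases under refinement.

  Let $\rho=\{b_1,\dots,b_k\}$ be an $S$-partition, and let $\varepsilon>0$.
  By Lemma~\ref{lem:cells}, for large $n$
  there are unions $b_i'$ of cells of $\pi_n$ such that
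  $Z=\bigcup_i(b_i\mathbin\triangle b_i')$ has $\norm{Z}\le\varepsilon$.
  Reassigning cells of $\pi_n$ that lie within $Z$,
  we may assume that the $b_i'$ partition $I$,
  with $b_i'$ on the same side of $S$ as $b_i$.
  (Some $b_i'$ may be empty.)
  Draw $b_i$ and $b_i'$ together.
  The two random coalitions differ only within $Z$,
  so \eqref{eq:norm} and the first paragraph give
  $\bar v^S_{\pi_n}\ge\bar v^S_\rho-\varepsilon$.
  This proves convergence.
  The last statement follows because $(\pi_n)$ is also $I$-admissible
  and $\bar v^S_\pi(t,t)=\bar v^I_\pi(t,t)$.
\end{proof}

Let
\[
  D_n^S(t)=\sum_{a\in\pi_n:\,a\subseteq S}
    \partial_a\widehat{v_{\pi_n}}(t,\dots,t),
  \qquad F_n(t)=\bar v^I_{\pi_n}(t,t).
\]
Then $D_n^S+D_n^{I\setminus S}=D_n^I=F_n'$.
These three functions are nonnegative.
They are all nonincreasing if $v$ is concave
and all nondecreasing if $v$ is convex.
Hence
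\begin{equation}\label{eq:bound}
  D_n^I(t)\le v(I)/\min\{t,1-t\}.
\end{equation}

\begin{lemma}\label{lem:cont}
  The diagonal $\bar v$ is continuous on $[0,1]$.
\end{lemma}

\begin{proof}
  As the limit of the $F_n$, the diagonal is concave and nondecreasing.
  It is therefore continuous on $(0,1]$.

  To treat the point $0$, we first note a sampling inequality.
  Let $A\in\cC$, and let $B$ be a random coalition with finitely many values
  such that $\P(x\in B)\le1/2$ for each $x\in I$.
  Order the cells of the partition of $A$ generated by the values of $B$,
  and let $y\ge0$ be the vector of their successive marginal contributions.
  Then $y(A)=v(A)$, and concavity gives $y(A')\le v(A')$
  for each union $A'$ of these cells.
  Thus $\E v(A\setminus B)\ge\E y(A\setminus B)\ge v(A)/2$.

  Suppose that $c=\bar v(0+)>0$.
  There are independent random coalitions $R_1,R_2,\dots$,
  each with finitely many values, such that
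  $\P(x\in R_k)=2^{-k}$ for each $x$ and $\E v(R_k)\ge c/2$.
  Let $A_k=R_k\setminus\bigcup_{j>k}R_j$.
  Apply the sampling inequality to $B=\bigcup_{k<j\le K}R_j$,
  given $R_k$, and let $K\to\infty$.
  By continuity, $\E v(A_k)\ge c/4$.
  But the $A_k$ are disjoint,
  so $v(A_k)\le v(\bigcup_{j\ge k}A_j)\to0$ in every realization.
  This contradicts bounded convergence.
\end{proof}

\begin{lemma}\label{lem:deriv}
  If $t$ is smooth for $v$, then $v'(t,S)$ exists, and
  \[
    \lim_{\gamma\downarrow0}\,\limsup_{n\to\infty}\,
    \sup_{|s-t|\le\gamma}|D_n^S(s)-v'(t,S)|=0.
  \]
\end{lemma}

\begin{proof}
  Let $\omega(\gamma)=\limsup_n[F_n'(t-\gamma)-F_n'(t+\gamma)]$.
  By the concavity of $F_n$,
  \[
    \gamma\omega(\gamma)\le
    [\bar v(t-\gamma)-\bar v(t-2\gamma)]-[\bar v(t+2\gamma)-\bar v(t+\gamma)],
  \]
  so $\omega(\gamma)\to0$.
  The oscillation of $D_n^S$ on $[t-\gamma,t+\gamma]$ is at most that of $F_n'$.
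  For $0<|h|\le\gamma$, the monotonicity of the partial derivatives gives
  \[
    D_n^S(t+\gamma)\le
    \frac{\bar v^S_{\pi_n}(t+h,t)-\bar v^S_{\pi_n}(t,t)}{h}
    \le D_n^S(t-\gamma).
  \]
  By Lemma~\ref{lem:limit}, the corresponding difference quotients of $\bar v^S$
  lie within $\omega(\gamma)$ of one another.
  They therefore converge as $h\to0$, and their limit satisfies
  $\limsup_n\sup_{|s-t|\le\gamma}|D_n^S(s)-v'(t,S)|\le\omega(\gamma)$.
\end{proof}

\begin{lemma}\label{lem:conc}
  Let $v$ be non-atomic and let $0<t_0\le t_1<1$.
  Draw the cells of $\pi_n$ independently, with probabilities in $[t_0,t_1]$.
  The variance of the worth of their union tends to zero.
\end{lemma}

\begin{proof}
  By \eqref{eq:owen}, \eqref{eq:es}, and \eqref{eq:norm},
  the variance is at most
  $\max_{a\in\pi_n}\norm{a}\cdot\max\{D_n^I(t_0),D_n^I(t_1)\}$.
  Apply \eqref{eq:bound} and Lemma~\ref{lem:cells}.
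\end{proof}

\subsection{Gaussian arrival times}\label{sec:gauss}

Let $u$ be a monotone finite game with $\max_iu(\{i\})<q\le u(N)$.
For $\tau\in\R^N$, let
\[
  R(t)=\{i:\tau_i\le t\},\qquad T(\tau)=\min\{t:u(R(t))\ge q\}.
\]
The function $T$ is nondecreasing,
and adding a constant to all coordinates adds that constant to $T$.
If the coordinates are distinct,
let $\kappa(\tau)$ be the player who arrives at $T(\tau)$.
Let the $\tau_i$ be independent with the standard normal distribution function $G$.
Then $p_i=\P(\kappa=i)$ is the Shapley value of $[u\ge q]$.
Define
\[
  \chi(t)=\min\{1,\max\{0,3-|t|\}\},\qquad
  \tilde p_i=\E[\chi(T)\one\{\kappa=i\}]\le p_i.
\]

\begin{lemma}\label{lem:shift}
  Let $A\subseteq N$ and $\ell\in(0,1]$, and let
  $Y=[T(\tau+\ell\one_A)-T(\tau)]/\ell\in[0,1]$.
  \begin{enumerate}
    \item $|\E[\chi(T)Y]-\tilde p(A)|\le\ell+\ell\sqrt{|A|}$.
    \item $\P(T<\tau_i\le T+\ell)\le\ell$ for each $i\in N$.
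    \item $\P(\kappa=i,\ Y>0)\le\ell$ for each $i\notin A$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Let $\Psi$ be an antiderivative of $\chi$.
  Almost surely, $s\mapsto T(\tau+s\one_A)$ is Lipschitz,
  with derivative $\one\{\kappa(\tau+s\one_A)\in A\}$
  at all but finitely many $s$.
  Hence
  \[
    \frac{\Psi(T+\ell Y)-\Psi(T)}{\ell}
    =\frac1\ell\int_0^\ell
      \chi(T(\tau+s\one_A))\one\{\kappa(\tau+s\one_A)\in A\}\,ds.
  \]
  The left side is within $\ell$ of $\chi(T)Y$, since $\chi$ is $1$-Lipschitz.
  The total variation distance between the laws of $\tau$ and $\tau+s\one_A$
  is $2G(s\sqrt{|A|}/2)-1\le s\sqrt{|A|}$.
  So the expectation of the right side
  is within $\ell\sqrt{|A|}$ of $\tilde p(A)$.

  (ii) Let $T_i^+$ be the first time, possibly infinite,
  at which $R(t)\setminus\{i\}$ wins.
  It is independent of $\tau_i$, and $T<\tau_i$ implies $T=T_i^+$.
  The claim follows from $G'\le1$.

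  (iii) Let $T_i^-$ be the first time at which $R(t)\cup\{i\}$ wins.
  It is independent of $\tau_i$, and $\kappa=i$ implies $T=\tau_i\ge T_i^-$.
  If moreover $\tau_i\ge T_i^-+\ell$,
  then the winning coalition $R(T_i^-)\cup\{i\}$ has arrived by time $T$
  even after $A$ is delayed, so $Y=0$.
  Thus the event in question implies $T_i^-\le\tau_i<T_i^-+\ell$.
\end{proof}

For $x\in\R^N$ and an interval $J$, let $x[J]=\sum_ix_i\one\{\tau_i\in J\}$.

\begin{lemma}\label{lem:lln}
  Let $h>0$ and $0<\ell\le\zeta\le1$, and let $x\in[0,h]^N$ satisfy $x(N)\le1$.
  Outside an event of probability at most
  $2(11/(\zeta\ell))^2\exp(-\zeta^2\ell/(5h))$, we have
  \[
    \bigl|x[(a,b]]-x(N)G'(t)(b-a)\bigr|\le3\zeta\ell
  \]
  simultaneously for all $t\in[-3,3]$ and all $a\le b$ with $b-a\le\ell$
  and $t\in\{a,b\}$.
\end{lemma}

\begin{proof}
  Consider the intervals $J=(a',b']\subseteq[-5,5]$ of length at most $3\ell$
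  whose endpoints are multiples of $\zeta\ell$.
  There are at most $(11/(\zeta\ell))^2$ of them,
  and $\E x[J]\le2\ell$ because $G'\le1/2$.
  By \eqref{eq:bern}, outside an event of the stated probability,
  each satisfies $|x[J]-\E x[J]|\le\zeta\ell$.
  Every $(a,b]$ in the statement lies between two such intervals,
  the smaller possibly empty,
  whose lengths differ from its own by at most $2\zeta\ell$.
  Hence $|x[(a,b]]-x(N)(G(b)-G(a))|\le2\zeta\ell$.
  Finally, $|G''|\le1$ gives
  $|G(b)-G(a)-G'(t)(b-a)|\le\ell^2\le\zeta\ell$.
\end{proof}

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:diag} and Theorem~\ref{thm:convex}}

Proposition~\ref{prop:diag} follows from Lemmas~\ref{lem:limit},
\ref{lem:cont}, and~\ref{lem:deriv},
together with the monotonicity of $F_n'$.

For the formula in Theorem~\ref{thm:convex},
we may assume by duality that $v$ is concave.
Let $(\pi_n)$ be $S$-admissible.
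By \eqref{eq:owen}, $\psi v_{\pi_n}(S)=\int_0^1D_n^S(t)\,dt$.
By Lemma~\ref{lem:deriv}, $D_n^S(t)\to v'(t,S)$ for almost every $t$.
On $[\gamma,1]$, the integrands are bounded by $v(I)/\gamma$.
Moreover, $\int_0^\gamma D_n^S(t)\,dt\le F_n(\gamma)\le\bar v(\gamma)$,
which tends to zero with $\gamma$ by Lemma~\ref{lem:cont}.
Thus the $D_n^S$ are uniformly integrable, and the formula follows.

A sequence can be admissible for two given coalitions at once,
so $\varphi v$ is finitely additive, with total mass $v(I)$.
In every ordering, the marginal contributions of the cells in $S$
sum to at most $\norm{S}$, and to at least $v(S)$ if $v$ is convex.
Hence $0\le\varphi v(S)\le\norm{S}$, which gives countable additivity,
and $\varphi v(S)\ge v(S)$ if $v$ is convex.
\qed

\subsection{Proof of Theorem~\ref{thm:renewal}}

Normalize $w(N)=1$, and let $d=w-\uw$, so that $d\ge0$ and $d(N)\le\delta$.
In Steps 1--4, we treat $[u\ge q]$ with condition (iii) replaced by
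\begin{equation}\label{eq:central}
  \max_iw_i\le\delta,\qquad q\in[1/3,2/3].
\end{equation}
Fix $\eta\in(0,1)$ and a positive integer $M$.
Below, $C$ denotes absolute constants,
and $o(1)$ denotes terms that vanish as $\delta\to0$ for fixed $\eta$ and $M$,
uniformly in the game.
We take $\delta\le\eta/2$ small and use the notation of
Appendix~\ref{sec:gauss}.

We have $u(R(-2))\le w(R(-2))$ and $u(R(2))\ge\uw(R(2))$.
For small $\delta$, the two right sides have means
below $0.1$ and above $0.9$, respectively.
Their variances are at most $\delta$.
Hence $\P(|T|>2)=o(1)$, and
\begin{equation}\label{eq:mass}
  \tilde p(N)=1-o(1).
\end{equation}

\medskip\noindent\textit{Step 1: Scales.}
Let $\beta=(2/3)^{1/M}\in[2/3,1)$.
For $r\in\{1,\dots,M\}$ and $j\in\mathbb{Z}$, let
\[
  h_j=\exp\bigl(-(3/2)^{j+r/M}\bigr),\qquad
  B_j=\{i:h_j<w_i\le h_j^\beta\}.
\]
The intervals $(h_j,h_j^\beta]$ are pairwise disjoint as $j$ and $r$ vary.
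We may therefore fix $r$ so that
\begin{equation}\label{eq:buffer}
  \sum_j(w+p)(B_j)\le2/M.
\end{equation}
Note that $h_{j+1}=h_j^{3/2}$.
Define
\[
  L_j=\{i:w_i\le h_j\},\qquad K_j=L_j\setminus L_{j+1},\qquad
  \ell_j=h_j^{(1+\beta)/2},\qquad \zeta_j=h_j^{(1-\beta)/8}.
\]
Let $j_0$ be the largest $j$ with $L_j=N$.
Then $h_{j_0}\le\delta^{2/3}$, so
\begin{equation}\label{eq:zeta}
  \sum_{j\ge j_0}\zeta_j=o(1).
\end{equation}
Since $|K_j|\le h_j^{-3/2}$, comparing exponents gives
\begin{equation}\label{eq:exps}
  \max\bigl\{\ell_j,\ \ell_j\sqrt{|K_j|},\ h_j/\ell_j,\ \ell_jh_j^{-\beta}\bigr\}
  \le\zeta_j.
\end{equation}
Also, $\zeta_j^2\ell_j/h_j=h_j^{-(1-\beta)/4}$.
Thus, for small $\delta$ and every $j\ge j_0$,
the exceptional event in Lemma~\ref{lem:lln} with parameters
$(h_j,\ell_j,\zeta_j)$ has probability at most $\zeta_j$.

Let $j_1$ be the first $j$ with $w(L_j)<\eta$.
For $j_0\le j<j_1$, let $\rho_j=\tilde p(L_j)/w(L_j)$.

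\medskip\noindent\textit{Step 2: The effect of a delay.}
Fix $j$ with $j_0\le j<j_1$, fix $A\subseteq K_j$,
and drop the subscript $j$ from $L$, $h$, $\ell$, and $\zeta$.
Let $Y$ be as in Lemma~\ref{lem:shift}, and let
\[
  H=\frac1\ell\sum_{i\notin L}w_i\one\{T<\tau_i\le T+\ell\}.
\]
Let $\mathcal E$ be the event that the conclusion of Lemma~\ref{lem:lln} holds
for the restrictions of $w$ and $\uw$ to $A$ and to $L\setminus A$.
Then $\P(\mathcal E)\ge1-4\zeta$.
We claim that, on $\mathcal E\cap\{|T|\le3\}\cap\{\kappa\in L\}$,
\begin{equation}\label{eq:Y}
  \Bigl|Y-\frac{w(A)}{w(L)}\Bigr|
  \le C\eta^{-2}\bigl[\zeta+\delta w(A)+d(A)+\min\{1,H\}\bigr].
\end{equation}

On this event, $q\le u(R(T))\le q+h$, because the pivot has weight at most $h$.
For $y\in[0,1]$, let $Z_y$ be the coalition
that has arrived by time $T+y\ell$ when $A$ is delayed by $\ell$.
It wins if and only if $y\ge Y$.
It is obtained from $R(T)$ by removing the members of $A$
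with $\tau_i\in(T-(1-y)\ell,T]$
and adding the players outside $A$ with $\tau_i\in(T,T+y\ell]$.
Make these changes one player at a time, and let $c=G'(T)\ge G'(3)$.
Condition (i), Lemma~\ref{lem:lln}, and $h\le\zeta\ell$ give
\begin{align}
  (u(Z_y)-q)/\ell&\ge cy\,\uw(L\setminus A)-c(1-y)w(A)-6\zeta,
    \label{eq:lower}\\
  (u(Z_y)-q)/\ell&\le cy\,w(L\setminus A)-c(1-y)\uw(A)+7\zeta+H.
    \label{eq:upper}
\end{align}
If $Y>0$, let $y\uparrow Y$ in \eqref{eq:lower}, whose left side is negative.
This yields
\[
  Y\,(w(L)-\delta)\le w(A)+6\zeta/c,
\]
which also holds if $Y=0$.
At $y=Y$, the left side of \eqref{eq:upper} is nonnegative, which yields
\[
  Y\,w(L)\ge w(A)-d(A)-(7\zeta+H)/c.
\]
Since $w(L)\ge\eta\ge2\delta$, these two inequalities give \eqref{eq:Y}
with $H$ in place of $\min\{1,H\}$.
The left side of \eqref{eq:Y} is at most one, so the claim follows.

\medskip\noindent\textit{Step 3: Comparison at one scale.}
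By Lemma~\ref{lem:shift} (ii) and (iii),
\[
  \E\min\{1,H\}\le\sum_{i\notin L}\min\{w_i,\ell\},\qquad
  \E[Y\one\{\kappa\notin L\}]\le\sum_{i\notin L}\min\{p_i,\ell\}.
\]
A player outside $L$ either belongs to $B_j$ or has weight above $h^\beta$,
and there are at most $h^{-\beta}$ players of the second kind.
By \eqref{eq:exps}, the two right sides sum to at most $(w+p)(B_j)+2\zeta$.

Multiply \eqref{eq:Y} by $\chi(T)$, which vanishes if $|T|>3$,
and take expectations.
We have $\E[\chi(T)\one\{\kappa\in L\}]w(A)/w(L)=\rho_jw(A)$.
Together with Lemma~\ref{lem:shift} (i), \eqref{eq:exps},
and the bound on $\P(\mathcal E)$, this gives
\begin{equation}\label{eq:scale}
  |\tilde p(A)-\rho_jw(A)|\le e_j\qquad\text{for each } A\subseteq K_j,
\end{equation}
where $e_j=C\eta^{-2}[\zeta_j+(w+p)(B_j)+\delta w(K_j)+d(K_j)]$.
The sets $K_j$ are disjoint.
By \eqref{eq:buffer} and \eqref{eq:zeta},
\[
  e:=\sum_{j_0\le j<j_1}e_j\le C\eta^{-2}M^{-1}+o(1).
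\]

\medskip\noindent\textit{Step 4: Summing over scales.}
If $j_0\le j<j_1-1$, then \eqref{eq:scale} with $A=K_j$ gives
\[
  |\rho_{j+1}-\rho_j|
  =\frac{|\tilde p(K_j)-\rho_jw(K_j)|}{w(L_{j+1})}\le\frac{e_j}{\eta}.
\]
By \eqref{eq:mass}, $\rho_{j_0}=1-o(1)$.
Thus $\rho_j\ge1-e/\eta-o(1)$ for $j_0\le j<j_1$.
For each $A\subseteq N$, it follows that
\[
  p(A)\ge\sum_{j_0\le j<j_1}\tilde p(A\cap K_j)
  \ge w(A\setminus L_{j_1})-e/\eta-e-o(1)
  \ge w(A)-\eta-2e/\eta-o(1).
\]
Since $p$ and $w$ are probability vectors,
\[
  \sum_i|p_i-w_i|\le2\eta+C\eta^{-3}M^{-1}+o(1).
\]
Choosing $\eta$ small, then $M$ large, and then $\delta$ small
proves the conclusion under \eqref{eq:central}.

\medskip\noindent\textit{Step 5: General quotas.}
Now assume (i)--(iii).
The game $u^\#(A)=u(N)-u(N\setminus A)$ also satisfies (i).
Reversing the ordering turns the pivots of $[u\ge q]$ and $[u>q]$
into those of $[u^\#>u(N)-q]$ and $[u^\#\ge u(N)-q]$.
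We may thus assume $q\le u(N)/2\le1/2$.

Give the players independent uniform arrival times in $[0,1]$,
and let $N'$ be the set of those who arrive by time $2q$.
For each $A\subseteq N$, the variable $w(A\cap N')/(2q)$
has mean $w(A)$ and variance at most $\delta$.
The variable $d(N')/(2q)$ has mean at most $\delta$.
Hence, with probability tending to one as $\delta\to0$,
the ratios $\max_iw_i/w(N')$ and $d(N')/w(N')$ are arbitrarily small,
and $q/w(N')$ is arbitrarily close to $1/2$.
In that case the pivot lies in $N'$.
Given $N'$, its ordering is uniform,
so Steps 1--4 apply to the restriction of $u$ to $N'$, divided by $w(N')$.
They apply to a strict quota as well,
since in a finite game it equals a slightly larger weak quota.
Therefore, as $\delta\to0$, the difference between $p(A)$ and $w(A)$
tends to zero uniformly in $A$ and in the game.
\qed

\subsection{Proof of Theorem~\ref{thm:vote}}

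Fix $S$ and an $S$-admissible sequence $(\pi_n)$.
Let $c=\nabla g(z)$, and for $B\in\{S,I\}$ let $m(B)=\sum_kc_kv_k'(t,B)$.
Thus $m(I)>0$.
Give the cells of $\pi_n$ independent uniform arrival times in $[0,1]$,
and let $R(s)$ be the union of those that arrive by time $s$.
For small $\gamma>0$, let $t_0=t-\gamma$ and $t_1=t+\gamma$.
Let $N$ be the set of cells that arrive in $(t_0,t_1]$,
and let $N_B$ consist of those in $B$.
Write $o_p(1)$ for a random variable $\xi$ such that
$\lim_{\gamma\downarrow0}\limsup_n\P(|\xi|>\varepsilon)=0$
for each $\varepsilon>0$.

By Lemmas~\ref{lem:limit} and~\ref{lem:conc},
$v_k(R(t_i))\to\bar v_k(t_i)$ in probability for $i\in\{0,1\}$.
Differentiability at $t$ then gives
\begin{equation}\label{eq:ends}
  q-v(R(t_0))=\gamma[m(I)+o_p(1)],\qquad
  v(R(t_1))-q=\gamma[m(I)+o_p(1)].
\end{equation}

For $a\in N$, let $\uw^k_a$ and $w^k_a$ be the smaller and the larger of
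$\Delta_av_k(R(t_0))$ and $\Delta_av_k(R(t_1))$.
Since $v_k$ is convex or concave, the marginal contribution of $a$
to any coalition of cells between $R(t_0)$ and $R(t_1)$
lies in $[\uw^k_a,w^k_a]$.
The two marginal contributions that define this interval
depend only on the arrival times of the other cells,
and $a$ belongs to $N$ with probability $2\gamma$.
Writing $D^B_{k,n}$ for the function $D^B_n$ of the game $v_k$, we obtain
\[
  \E[w^k(N)-\uw^k(N)]=2\gamma\,|D^I_{k,n}(t_1)-D^I_{k,n}(t_0)|.
\]
By Lemma~\ref{lem:deriv} and Markov's inequality,
$w^k(N)-\uw^k(N)=\gamma\,o_p(1)$.

The increment $v_k(R(t_0)\cup N_B)-v_k(R(t_0))$
lies between $\uw^k(N_B)$ and $w^k(N_B)$.
Its expectation lies between $2\gamma D^B_{k,n}(t_0)$ and
$2\gamma D^B_{k,n}(t_1)$,
and its variance tends to zero by Lemma~\ref{lem:conc}.
By Lemma~\ref{lem:deriv},
both $\uw^k(N_B)$ and $w^k(N_B)$ equal $2\gamma[v_k'(t,B)+o_p(1)]$.
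By Lemma~\ref{lem:cells}, $\max_aw^k_a=\gamma\,o_p(1)$.

Consider the box between the vectors $(v_k(R(t_0)))_k$ and $(v_k(R(t_1)))_k$.
With probability tending to one in the above sense,
it lies in a neighborhood of $z$ on which $g$ is continuously differentiable.
Let $c_k^-$ and $c_k^+$ be the minimum and the maximum of $\partial_kg$ on it.
They are nonnegative and equal $c_k+o_p(1)$.
Define
\[
  u(A)=v(R(t_0)\cup A)-v(R(t_0)),\qquad
  \uw=\sum_kc_k^-\uw^k,\qquad w=\sum_kc_k^+w^k,
\]
where $A\subseteq N$.
By the mean value theorem, condition (i) of Theorem~\ref{thm:renewal} holds.
Moreover, $\uw(N_B)$ and $w(N_B)$ both equal $2\gamma[m(B)+o_p(1)]$,
and $\max_aw_a=\gamma\,o_p(1)$.
Together with \eqref{eq:ends}, this shows that for each $\delta>0$,
conditions (ii) and (iii) hold for the quota $q-v(R(t_0))$
with probability tending to one.

On that event the pivot lies in $N$.
Given $R(t_0)$ and $N$, the ordering of $N$ is uniform.
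By Theorem~\ref{thm:renewal}, the conditional probability
that the pivot lies in $S$ is therefore
\[
  w(N_S)/w(N)+o_p(1)=m(S)/m(I)+o_p(1).
\]
The unconditional probability does not depend on $\gamma$.
Taking expectations shows that it converges to $m(S)/m(I)$.
\qed

\subsection{Proof of Corollary~\ref{cor:bv}}

Apply Theorem~\ref{thm:vote} with $m=1$ and $g$ the identity.
If $0<q<v(I)$, then $q=\bar v(t)$ for some $t\in(0,1)$.
If $t$ is smooth, then $\bar v'(t)>0$ by convexity or concavity.
So every quota outside $Q$ is regular.

By the Jordan decomposition, which preserves points of continuity,
we may assume that $f$ is nondecreasing.
Then
\[
  f(x)=\int\one\{x\ge q\}\,d\alpha(q)+\int\one\{x>q\}\,d\alpha'(q)
\]
for finite measures $\alpha$ and $\alpha'$.
Here $\alpha$ accounts for the continuous part and the jumps $f(q)-f(q-)$,
and $\alpha'$ accounts for the jumps $f(q+)-f(q)$.
Both vanish on the countable set $Q$.
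The Shapley value is linear, and its values for voting games lie in $[0,1]$.
The conclusion follows from bounded convergence.
\qed

\subsection{Proof of Theorem~\ref{thm:atoms}}

Let $|\cdot|$ be the $\ell_1$ norm on $\R^m$, and let $a_j=|\mu(\{x_j\})|$.
The argument is the same for weak and strict quotas.

\medskip\noindent\textit{Step 1: The limit process.}
Since $\nu(I)\ne0$, the function $t\mapsto g(X_t)$ is strictly increasing.
Almost surely, $0<T<1$.
Given the other times, $g(X_{\tau_j-})$ and $g(X_{\tau_j})$
are strictly increasing in $\tau_j$, so each equals $q$ with probability zero.
Hence $\{T=\tau_j\}$ agrees almost surely with
\[
  E_j=\{g(X_{\tau_j-})<q<g(X_{\tau_j})\}.
\]
On $E_0$, the process $X$ is continuous at $T$, and $g(X_T)=q$.

If $T<\tau_j$, then $T$ is the crossing time of the process without $x_j$.
If $T>\tau_j$, it is the crossing time of the process
in which $x_j$ is present from the start.
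Both times are independent of $\tau_j$,
so $\P(0<|\tau_j-T|\le\gamma)\le2\gamma$.
It follows that
\begin{equation}\label{eq:near}
  \E\min\Bigl\{1,\ \frac1\gamma\sum_ja_j\one\{0<|\tau_j-T|\le\gamma\}\Bigr\}
  \le2\sum_j\min\{a_j,\gamma\}\to0
  \qquad(\gamma\downarrow0).
\end{equation}

\medskip\noindent\textit{Step 2: Coupling.}
Fix $S$ and an $S$-admissible sequence $(\pi_n)$.
Give each cell that contains an atom the time $\tau_j$
of its atom with the least index.
Give the other cells fresh independent uniform times.
The cells then have independent uniform times.
Let $R_n(t)$ be the union of those that arrive by $t$, and let $B\in\{S,I\}$.

By Lemma~\ref{lem:cells}, $\max_{a\in\pi_n}|\nu(a)|\to0$.
Chebyshev's inequality and monotonicity in $t$ give
$\nu(R_n(t)\cap B)\to t\nu(B)$ uniformly in $t$, in probability.
Any finitely many atoms eventually lie in distinct cells,
and $\sum_ja_j<\infty$.
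So the atomic part of $\mu(R_n(t)\cap B)$ converges uniformly to
$\sum_j\mu(\{x_j\})\one\{x_j\in B,\ \tau_j\le t\}$.
In particular, for each $j\ge1$, the probability that $E_j$ occurs
and the pivot is not the cell of $x_j$ tends to zero.
These events account for the first term of the formula.

\medskip\noindent\textit{Step 3: The event $E_0$.}
Cut $(0,1]$ into windows at the points of $\gamma(\sigma+\mathbb{Z})$,
where $\sigma$ is uniform on $[0,1]$ and independent of all times.
Let $\mathcal F$ be generated by $\sigma$ and the window of each cell.
The window $(t_0,t_1]$ that contains the arrival of the pivot
is $\mathcal F$-measurable.
Let $N$ be its set of cells, and let $N_B$ consist of those in $B$.
Given $\mathcal F$, the ordering of $N$ is uniform.

Let $c_k^-$ and $c_k^+$ be the minimum and the maximum of $\partial_kg$
on the box between $\mu(R_n(t_0))$ and $\mu(R_n(t_1))$.
For $A\subseteq N$ and $a\in N$, define
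\begin{gather*}
  u(A)=g(\mu(R_n(t_0)\cup A))-g(\mu(R_n(t_0))),\qquad
  q^*=q-g(\mu(R_n(t_0))),\\
  \uw_a=c^-\cdot\mu(a),\qquad w_a=c^+\cdot\mu(a).
\end{gather*}
Condition (i) of Theorem~\ref{thm:renewal} holds.
Fix $\varepsilon>0$, take the corresponding $\delta<1$,
and let $\mathcal G\in\mathcal F$ be the event
that $0<q^*<u(N)$ and conditions (ii) and (iii) hold for $q^*$.

Limits are now taken first in $n$ and then in $\gamma$,
and $o_p(1)$ has the same meaning as in the proof of Theorem~\ref{thm:vote}.
By Step 2, with probability tending to one,
$(t_0,t_1]$ contains $T$ and has length $\gamma$.
On $E_0$, Step 2 and \eqref{eq:near} show that
the atoms in this window have total weight $\gamma\,o_p(1)$.
Writing $m(B)=\nabla g(X_T)\cdot\nu(B)$, we obtain on $E_0$
\begin{gather*}
  \uw(N_B)=\gamma[m(B)+o_p(1)],\qquad
  w(N_B)=\gamma[m(B)+o_p(1)],\qquad
  \max_aw_a=\gamma\,o_p(1),\\
  q^*=(T-t_0)m(I)+\gamma\,o_p(1),\qquad
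  u(N)-q^*=(t_1-T)m(I)+\gamma\,o_p(1).
\end{gather*}
The variable $m(I)$ is bounded away from zero.
The position of $T$ relative to the grid is uniform, by the choice of $\sigma$.
Hence $\P(E_0\setminus\mathcal G)\to0$.

On $E_j$ with $j\ge1$, the cell of $x_j$ carries a share
$1-o_p(1)$ of $w(N)$, which violates (iii).
So $\P(E_j\cap\mathcal G)\to0$ for each such $j$.
Since $\sum_j\P(E_j)\le1$, we conclude that
$\P(E_0\mathbin\triangle\mathcal G)\to0$.

By Theorem~\ref{thm:renewal} applied given $\mathcal F$,
the probability that $\mathcal G$ occurs and the pivot lies in $S$
is within $\varepsilon$ of $\E[\one_{\mathcal G}\,w(N_S)/w(N)]$.
This expectation tends to $\E[\one_{E_0}\,m(S)/m(I)]$.
Since $\varepsilon$ is arbitrary, we obtain the second term of the formula.
\qed

\subsection{Proof of Proposition~\ref{prop:kink}}

The game $v$ is the sum of a measure and a continuous concave nondecreasing
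function of a measure, so it has the stated properties.

Fix $k\in\{1,2\}$ and $J\subseteq I_k$ with $\alpha=\mu_k(J)\in(0,1/10)$.
Keep $J$ as a single cell, and refine $I\setminus J$
along a sequence that is admissible for $I_1\setminus J$.
Consider two voting games on $I\setminus J$.
In game $+$, a coalition $A$ wins if $v(A\cup J)\ge2/3$.
In game $-$, it wins if $v(A)\ge2/3$.
Theorem~\ref{thm:vote} applies to both,
with the restrictions of $\mu_1$ and $\mu_2$ as components.
The crossing points $t^\pm$ and the limit values $s^\pm$ of $I_1\setminus J$
are as follows.
\[
  \renewcommand{\arraystretch}{1.5}
  \begin{array}{ccccc}\toprule
         & t^+ & s^+ & t^- & s^- \\ \midrule
    k=1  & \frac13 & 0
         & \frac{2}{3(2-\alpha)} & \frac{1-\alpha}{2-\alpha} \\
    k=2  & \frac{2-3\alpha}{3(2-\alpha)} & \frac{1}{2-\alpha}
         & \frac{1}{3(1-\alpha)} & 0 \\ \bottomrule
  \end{array}
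\]

Give the cells independent uniform arrival times.
By Lemma~\ref{lem:conc}, the times $T^\pm$ at which the two games are won
converge in probability to $t^\pm$.
The arrival time of $J$ is independent of the others.
If $J$ arrives before $T^+$, the pivot of $[v\ge\frac23]$ is that of game $+$.
If $J$ arrives after $T^-$, it is that of game $-$.
Therefore, for all sufficiently fine partitions in the sequence,
the Shapley value of $I_1$ is $t^+s^++(1-t^-)s^-+O(\alpha)$.
This equals $1/3+O(\alpha)$ for $k=1$ and $1/6+O(\alpha)$ for $k=2$.

For each $k$, construct an $I_1$-admissible sequence as follows.
At stage $n$, refine the current partition by the $n$th set
of a countable family that generates $\cC$.
Choose $J$ inside one of its cells in $I_k$, with $0<\mu_k(J)<1/(10n)$.
Then refine $I\setminus J$ until the preceding estimate holds.
The Shapley values of $I_1$ converge to $1/3$ along the first sequence
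and to $1/6$ along the second.
\qed

\begin{thebibliography}{99}

\bibitem[Aumann and Shapley(1974)]{AS1974}
Aumann, R.~J. and L.~S. Shapley (1974).
\emph{Values of Non-Atomic Games}. Princeton University Press.

\bibitem[Boucheron et~al.(2013)]{BLM2013}
Boucheron, S., G.~Lugosi, and P.~Massart (2013).
\emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Calinescu et~al.(2011)]{CCPV2011}
Calinescu, G., C.~Chekuri, M.~P\'al, and J.~Vondr\'ak (2011).
Maximizing a monotone submodular function subject to a matroid constraint.
\emph{SIAM Journal on Computing} 40, 1740--1766.

\bibitem[Delbaen(1974)]{Delbaen1974}
Delbaen, F. (1974). Convex games and extreme points.
\emph{Journal of Mathematical Analysis and Applications} 45, 210--233.

\bibitem[Einy et~al.(1997)]{EHMS1997}
Einy, E., R.~Holzman, D.~Monderer, and B.~Shitovitz (1997).
Core equivalence theorems for infinite convex games.
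\emph{Journal of Economic Theory} 76, 1--12.

\bibitem[Feige et~al.(2011)]{FMV2011}
Feige, U., V.~S. Mirrokni, and J.~Vondr\'ak (2011).
Maximizing non-monotone submodular functions.
\emph{SIAM Journal on Computing} 40, 1133--1153.

\bibitem[Hart(1977)]{Hart1977}
Hart, S. (1977). Asymptotic value of games with a continuum of players.
\emph{Journal of Mathematical Economics} 4, 57--80.

\bibitem[Kannai(1966)]{Kannai1966}
Kannai, Y. (1966). Values of games with a continuum of players.
\emph{Israel Journal of Mathematics} 4, 54--58.

\bibitem[Lov\'asz(2023)]{Lovasz2023}
Lov\'asz, L. (2023). Submodular setfunctions on sigma-algebras.
arXiv:2302.04704.

\bibitem[Mertens(1988)]{Mertens1988}
Mertens, J.-F. (1988). The Shapley value in the non differentiable case.
\emph{International Journal of Game Theory} 17, 1--65.

\bibitem[Milnor and Shapley(1978)]{MS1978}
Milnor, J.~W. and L.~S. Shapley (1978). Values of large games II: Oceanic games.
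\emph{Mathematics of Operations Research} 3, 290--307.

\bibitem[Neyman(1981)]{Neyman1981}
Neyman, A. (1981). Singular games have asymptotic values.
\emph{Mathematics of Operations Research} 6, 205--212.

\bibitem[Neyman(1982)]{Neyman1982}
Neyman, A. (1982). Renewal theory for sampling without replacement.
\emph{Annals of Probability} 10, 464--481.

\bibitem[Neyman(1988)]{Neyman1988}
Neyman, A. (1988). Weighted majority games have asymptotic value.
\emph{Mathematics of Operations Research} 13, 556--580.

\bibitem[Neyman(2001)]{Neyman2001}
Neyman, A. (2001). Values of non-atomic vector measure games.
\emph{Israel Journal of Mathematics} 124, 1--27.

\bibitem[Neyman(2002)]{Neyman2002}
Neyman, A. (2002). Values of games with infinitely many players.
In \emph{Handbook of Game Theory with Economic Applications},
Vol.~3, 2121--2167. North-Holland.

\bibitem[Neyman and Smorodinsky(2004)]{NS2004}
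Neyman, A. and R.~Smorodinsky (2004). Asymptotic values of vector measure games.
\emph{Mathematics of Operations Research} 29, 739--775.

\bibitem[Owen(1972)]{Owen1972}
Owen, G. (1972). Multilinear extensions of games.
\emph{Management Science} 18, P64--P79.

\bibitem[Rosenm\"uller(1971)]{Rosenmuller1971}
Rosenm\"uller, J. (1971). On core and value.
\emph{Methods of Operations Research} 9.

\bibitem[Schmeidler(1972)]{Schmeidler1972}
Schmeidler, D. (1972). Cores of exact games, I.
\emph{Journal of Mathematical Analysis and Applications} 40, 214--225.

\bibitem[Shapley(1953)]{Shapley1953}
Shapley, L.~S. (1953). A value for $n$-person games.
In \emph{Contributions to the Theory of Games II}, 307--317.
Princeton University Press.

\bibitem[Shapley(1971)]{Shapley1971}
Shapley, L.~S. (1971). Cores of convex games.
\emph{International Journal of Game Theory} 1, 11--26.

\end{thebibliography}

\end{document}
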